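\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sfp}{\mathsf{p}}

\title[On the Gross-Pitaevskii model with a driven impurity]{On the Gross-Pitaevskii model with a driven impurity: Bloch oscillations and mobility}
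\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a point impurity of finite mass, coupled to the one-dimensional Gross-Pitaevskii equation and pulled by a constant force $F$. It has been predicted that such an impurity performs Bloch oscillations, although no lattice is present. We prove this prediction for every repulsive coupling and every mass below an explicit critical value. For small $F$, the impurity oscillates with period $\pi/F$ and amplitude of order $1/F$, up to times of order $|\log F|/F$. Moreover, the emission of sound produces a drift with mean velocity $\sigma F$, and we compute the mobility $\sigma$. The proofs rely on a real-valued relative momentum, which remains meaningful when the density vanishes.
\end{abstract}
\maketitle

\section{Introduction}
An impurity pulled through a one-dimensional quantum fluid by a small constant force need not keep moving in the direction of the force. Its velocity may change sign periodically, like that of an electron in a crystal, even though the fluid is translation invariant. Such \emph{Bloch oscillations without a lattice} were predicted by Gangardt and Kamenev \cite{GK}. They have been observed for impurity atoms in a strongly interacting Bose gas \cite{Meinert} and for a soliton in a two-component condensate \cite{Rabec}.

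The explanation developed by Schecter, Gangardt and Kamenev \cite{SGK} runs as follows. The impurity binds a depletion of the fluid, and the energy of this composite object, called a polaron, is a periodic function of the total momentum. The force increases the momentum at a constant rate. If the system follows the polaron adiabatically, then its motion is periodic, up to a slow drift caused by the emission of sound. However, sound waves have no spectral gap, and the adiabatic hypothesis has been questioned in related models \cite{GLC}. For recent studies we refer to \cite{MP,Scopa}. To our knowledge, neither the oscillations nor the drift have been rigorously derived from the Gross-Pitaevskii dynamics. In this work we prove both.

Let $X(t)$ be the position of the impurity, with $X(0)=0$, and let $v=\dot X$. In the frame of the impurity the fluid obeys
\begin{equation}\label{GP}
i\partial_tu+\partial_x^2u-iv(t)\partial_xu-\gamma\delta(x)u+(1-|u|^2)u=0,\qquad |u|\to1\ \text{ as }|x|\to\infty,
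\end{equation}
where $\gamma>0$. The impurity has mass $M>0$ and formally satisfies Newton's law
\begin{equation}\label{newton-formal}
M\dot v=F-\frac\gamma4\Bigl(\partial_x|u|^2(t,0^+)+\partial_x|u|^2(t,0^-)\Bigr).
\end{equation}
The existing mathematical theory of \eqref{GP} concerns a prescribed constant velocity. Stationary states were found by Hakim \cite{Hakim} and Mari\c{s} \cite{Maris}, and the case $v=0$ was studied by Ianni, Le Coz and Royer \cite{ILR}. For $v\ne0$, Antonelli and Caliaro \cite{AC} solved the Cauchy problem and proved the stability of the stationary state with higher density. Their paper is our starting point.

\subsection{The Cauchy problem}
We work in the energy space $\cE=\{u\in H^1_{loc}(\R)\ |\ E_0(u)<\infty\}$, where
\[
E_\gamma(u)=\frac12\int_\R|\partial_xu|^2dx+\frac14\int_\R(1-|u|^2)^2dx+\frac\gamma2|u(0)|^2 .
\]
The force in \eqref{newton-formal} is not defined on $\cE$, so we express Newton's law as a balance of momentum. The usual renormalized momentum is defined only modulo $\pi$ (see \cite{BGSS}), and cannot determine a velocity. We use instead the relative momentum introduced in \cite{AC},
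\[
P_{u_0}(u)=\frac12\Im\int_\R(\overline u-\overline u_0)\,\partial_x(u+u_0)\,dx,\qquad u\in u_0+H^1(\R),
\]
and we replace \eqref{newton-formal} by
\begin{equation}\label{newton}
Mv(t)+P_{u_0}(u(t))=Mv_0+Ft .
\end{equation}

\begin{theorem}\label{thm:cauchy}
Let $\gamma,M>0$ and $F\in\R$. For any $(u_0,v_0)\in\cE\times\R$ there exists a unique solution $(u,v)$ to \eqref{GP}, \eqref{newton} with $u(0)=u_0$ and $u-u_0\in C^0(\R,H^1(\R))$. The energy $H=\frac M2v^2+E_\gamma(u)$ satisfies
\begin{equation}\label{work}
H(t)=H(0)+FX(t),\qquad\forall t\in\R .
\end{equation}
\end{theorem}
The proof shows that this solution is the limit of the Newtonian dynamics with smooth potentials converging to $\gamma\delta$.

\subsection{Stationary solutions}
We arrange the stationary states of \cite{Hakim,Maris} along a single smooth curve. For $\alpha\in\R$, let $m\in(-1,1)$ be the unique root of $\gamma m=\sqrt2(1-m^2)\cos\alpha$, and set
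\[
b=m\cos\alpha\ge0,\qquad\mu=m\sin\alpha,\qquad\beta=\sqrt{1-\mu^2}>b,\qquad c=\sqrt2\,\mu .
\]
Let $q$ solve $\sqrt2\,\partial_xq=\beta^2-q^2$ with $q(0)=b$, so that $q$ is a translate of $\beta\tanh(\beta x/\sqrt2)$. We define the \emph{polaron}
\begin{equation}\label{polaron}
U_\alpha(x)=e^{-i\alpha}\bigl(q(x)+i\mu\bigr),\qquad U_\alpha(-x)=\overline{U_\alpha(x)},\qquad x\ge0 .
\end{equation}
It is a stationary solution to \eqref{GP} with velocity $c$. Its excess of mass, its phase jump and its momentum are
\begin{equation}\label{NPhiP}
N=\int_\R(|U_\alpha|^2-1)dx=-2\sqrt2(\beta-b),\qquad\Phi=2(\arcsin\mu-\alpha),\qquad P=\frac c4N-\frac\Phi2 .
\end{equation}
We also set $E=E_\gamma(U_\alpha)$, and we denote the total momentum by $\sfp(\alpha)=P+Mc$. Notice that $U_{\alpha+\pi}=-U_\alpha$, while $\sfp(\alpha+\pi)=\sfp(\alpha)+\pi$. The state $U_{\pi/2}$ is a black soliton, which vanishes at the impurity.

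\begin{proposition}\label{prop:branch}
We have $\partial_\alpha P>0$ and $\partial_\alpha E=c\,\partial_\alpha P$. There exists a critical mass $M_c(\gamma)\in(\frac\gamma2,\sqrt2+\frac\gamma2]$, given by \eqref{Mc}, such that $\partial_\alpha\sfp>0$ on $\R$ if and only if $M<M_c(\gamma)$. If $\gamma\ge2^{1/6}$, then $M_c(\gamma)=\sqrt2+\frac\gamma2$.
\end{proposition}
The existence of a critical mass, above which the dispersion relation is no longer smooth, is known in the physical literature \cite{Lamacraft,SGK}. For $M<M_c$ we denote by $\alpha(p)$ the inverse of $\sfp$, and we regard $c,N,\Phi,P,E$ as smooth functions of $p$. The \emph{dispersion relation}
\[
\sE(p)=E+\tfrac M2c^2
\]
is even and $\pi$-periodic. It satisfies $\partial_p\sE=c$, and it is strictly increasing on $[0,\pi/2]$.

\subsection{Bloch oscillations and drift}
We measure the distance to a polaron $U$ by
\[
d(u,U)=\|\partial_xu-\partial_xU\|_{L^2}+\bigl\||u|^2-|U|^2\bigr\|_{L^2}+|u(0)-U(0)| .
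\]
Our first main result is the following.

\begin{theorem}\label{thm:bloch}
Let $\gamma>0$ and $0<M<M_c(\gamma)$. There exist $C,\varepsilon_0>0$ with the following property. Let $F>0$ and $p_1\in\R$, and let $(u_0,v_0)\in\cE\times\R$ satisfy
\[
d_0:=d(u_0,U_{\alpha(p_1)})+|v_0-c(p_1)|,\qquad F+d_0^2\le\varepsilon_0 .
\]
Then there exists $p_0$, with $|p_0-p_1|\le Cd_0$, such that
\begin{align}
\inf_{\phi\in\R}d\bigl(e^{-i\phi}u(t),U_{\alpha(p_0+Ft)}\bigr)^2+|v(t)-c(p_0+Ft)|^2&\le C(F+d_0^2)e^{CFt},\label{bloch1}\\
\Bigl|X(t)-\frac{\sE(p_0+Ft)-\sE(p_0)}F\Bigr|&\le C\Bigl(1+\frac{d_0^2}F\Bigr)e^{CFt},\label{bloch2}
\end{align}
for all $t\ge0$ such that $(F+d_0^2)e^{CFt}\le\varepsilon_0$.
\end{theorem}
Thus, if $d_0^2\le F$, the impurity travels back and forth over a distance $(\sE(\pi/2)-\sE(0))/F$, with period $\pi/F$, for a number of periods of order $|\log F|$. Our second main result identifies the error in \eqref{bloch2}. Set
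\[
\Gamma_\pm(p)=\partial_pN\pm\sqrt2\,\partial_p\Phi .
\]

\begin{theorem}\label{thm:drift}
In the setting of Theorem \ref{thm:bloch}, fix $p_1\in\R$ and $T>0$. Let $F\to0$, and assume that $d_0=o(\sqrt F)$. Then, uniformly for $s\in[0,T]$,
\[
X(s/F)=\frac{\sE(p_0+s)-\sE(p_0)}F+\Xi(s)+o(1),
\]
where
\begin{equation}\label{Xi}
\Xi(s)=\frac18\sum_\pm\Bigl(1\mp\frac{c(p_1+s)}{\sqrt2}\Bigr)\int_{p_1}^{p_1+s}\frac{\Gamma_\pm(p)^2}{\sqrt2\mp c(p)}\,dp .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:mobility}
Under the same assumptions, $X(k\pi/F)\to k\pi\sigma$ for every $k\in\mathbf N$, where
\[
\sigma=\frac1{4\pi}\int_0^\pi\frac{\Gamma_+(p)^2}{\sqrt2-c(p)}\,dp\ \ge\ \sqrt2 .
\]
In other words, the mean velocity over $k$ periods is $\sigma F+o(F)$.
\end{corollary}
The computation of the mobility from the sound emitted by the variation of $N$ and $\Phi$ was carried out formally in \cite{SGK}; our contribution is its proof. Since $\sigma>0$, the error in \eqref{bloch2} has the optimal order in $F$.

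\begin{remark}
The proofs of the two theorems use $M<M_c$ only through $\partial_\alpha\sfp>0$. For heavier impurities they apply as long as $\alpha$ stays in a compact interval where this inequality holds. For $M>M_c$ the branch has a fold, and we make no claim on the motion beyond it. Times longer than $|\log F|/F$ are not covered either.
\end{remark}

Two ideas of \cite{AC} are at the basis of the proofs. The first is the relative momentum, which is real valued and differs from the hydrodynamic momentum by a constant and a multiple of $\pi$. Here this multiple changes once per period, and this allows the momentum to grow while the local state returns to itself. The second is to trap the solution in a potential well of $E_\gamma-cP$, following \cite{Maris}. In our problem the well moves, and it passes through states which vanish. We therefore prove a coercivity estimate which is uniform along the whole curve \eqref{polaron}. It rests on a factorization of the Hessian and on the decomposition of Grillakis, Shatah and Strauss \cite{GSS}, in a distance similar to that of Gravejat and Smets \cite{GS}.

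The excess energy $\cD=H-\sE(p_0+Ft)$ satisfies $\dot\cD=F(v-c)$. The direct bound $|v-c|\le C\sqrt\cD$ is useless for $t\sim1/F$. We show that the linear part of $v-c$ is, up to small errors, the time derivative of a functional which extends to distances of order $1/F$. This is in the spirit of the gapless adiabatic theorem of Avron and Elgart \cite{AE}.

We close with some related rigorous results. A particle coupled to a linearized Bose gas in three dimensions is studied in \cite{FG,Leger}. An adiabatic theorem for Gross-Pitaevskii ground states is proved in \cite{BS}, and gray solitons in a slowly varying field are considered in \cite{HM}.

\section{Preliminaries}
\subsection{Notation}
A prime denotes $\partial_x$, integrals are over $\R$ unless otherwise stated, and $\langle f,g\rangle=\Re\int\overline fg$. We write $\|\cdot\|_2$ for the $L^2$ norm, $\langle x\rangle=\sqrt{1+x^2}$, and
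\[
n(u)=|u|^2-1,\qquad j(u)=\Im(\overline uu').
\]
We fix an even function $\chi\in C_0^\infty(-2,2)$, equal to $1$ on $[-1,1]$ and nonincreasing on $\R_+$. We also fix a nonzero even function $\vartheta\in C_0^\infty(\R)$ with $\vartheta\ge0$. In Sections \ref{sec:stat} and \ref{sec:bloch} the constants depend only on $\gamma$ and $M$.

\subsection{Properties of the energy space and of the relative momentum}
We use the following standard facts, see \cite{Gerard} and \cite[Sections 2 and 5]{AC}. If $u_0\in\cE$, then $\|u_0\|_{L^\infty}\le C(1+E_0(u_0))$ and $u_0+H^1\subset\cE$. The map $t\mapsto e^{it\partial_x^2}u_0-u_0$ is continuous with values in $H^1$. The map $w\mapsto n(u_0+w)(u_0+w)$ is Lipschitz continuous from bounded sets of $H^1$ to $H^1$.

Since $j(u)-j(u_0)=\Im[(\overline u-\overline u_0)(u+u_0)']+[\Im\,\overline u_0(u-u_0)]'$, we have
\begin{equation}\label{Plimit}
P_{u_0}(u)=\frac12\lim_{R\to\infty}\int_{-R}^R\bigl(j(u)-j(u_0)\bigr)dx .
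\end{equation}
As $j(u)\in L^2$, it follows that $P_{u_0}(u)$ does not change when $u$ is translated. We also recover the identity of \cite[Lemma 7.1]{AC}, which gives
\begin{equation}\label{cocycle}
P_{u_0}(u_1)-P_{u_0}(u_2)=P_{u_2}(u_1),\qquad|P_{u_2}(u_1)|\le\tfrac12\|u_1-u_2\|_2\|u_1'+u_2'\|_2 .
\end{equation}

\section{The Cauchy problem}
In this section we prove Theorem \ref{thm:cauchy} and we derive three local balance laws. By \eqref{cocycle}, the velocity is a Lipschitz function of $u$ for the $L^2$ distance, on sets of bounded energy. This allows us to use a classical regularization argument, as in \cite[Chapter 3]{Cazenave}.

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
We first prove uniqueness in the larger class $u-u_0\in C^0(\R,L^2)\cap L^\infty_{loc}(\R,H^1)$. The difference $w=u_1-u_2$ of two solutions satisfies, in $H^{-1}$,
\[
\partial_tw=iw''+v_1w'-i\gamma\delta w+(v_1-v_2)u_2'-i\bigl(n(u_1)u_1-n(u_2)u_2\bigr).
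\]
The first three terms give no contribution to $\frac d{dt}\|w\|_2^2$. By \eqref{newton} and \eqref{cocycle}, $|v_1-v_2|\le C\|w\|_2$ on bounded time intervals. Hence $|\frac d{dt}\|w\|_2^2|\le C\|w\|_2^2$, and $w=0$.

For existence, let $V_k(x)=kV(kx)$, where $0\le V\in C_0^\infty$ and $\int V=1$. In the frame of the fluid, consider
\[
i\partial_t\tilde u+\tilde u''-\gamma V_k(x-X)\tilde u-n(\tilde u)\tilde u=0,\qquad M\ddot X=F+\frac\gamma2\int V_k'(x-X)|\tilde u|^2dx .
\]
This is a semilinear system for $(\tilde u-u_0,X,\dot X)\in H^1\times\R^2$, which is locally well-posed by a fixed point argument. Set $u_k(t,x)=\tilde u(t,x+X(t))$ and $v_k=\dot X$. The usual computations, performed for smooth data and extended by continuity, give \eqref{newton} and \eqref{work}, with $\int V_k|u_k|^2$ in place of $|u(0)|^2$.

Since $\frac M2\dot X^2\le H$, the energy is bounded on bounded time intervals, uniformly in $k$. The equation then gives $|\frac d{dt}\|u_k-u_0\|_2^2|\le C(1+\|u_k-u_0\|_2)$. Thus the solutions are global, and $u_k-u_0$ is bounded in $L^\infty_{loc}(\R,H^1)$. Arguing as for uniqueness, we find
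\[
\Bigl|\frac d{dt}\|u_k-u_l\|_2^2\Bigr|\le C\|u_k-u_l\|_2^2+C\|V_k-V_l\|_{H^{-1}} .
\]
As $V_k\to\delta$ in $H^{-1}$, the sequences $u_k-u_0$ and $v_k$ converge locally uniformly in time, in $L^2$ and in $\R$ respectively. The limit solves \eqref{GP}, \eqref{newton} in the class above.

Weak lower semicontinuity gives $H(t)\le H(0)+FX(t)$ for all $t\in\R$. We repeat the construction with datum $(u(t),v(t))$ at time $t$. By \eqref{cocycle} and uniqueness we obtain the same solution, hence the opposite inequality. This proves \eqref{work}. All terms of $H$ other than $\frac12\|u'\|_2^2$ are continuous in time. Therefore $\|u'\|_2$ is continuous, and weak continuity gives $u-u_0\in C^0(\R,H^1)$.
\end{proof}

\begin{lemma}\label{lem:laws}
Let $(u,v)$ be a solution, let $n=n(u)$, $j=j(u)$, and let $f\in C_0^\infty(\R)$ be real. Then
\begin{equation}\label{mass}
\frac d{dt}\int fn=\int f'(2j-vn).
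\end{equation}
If $f$ is constant near the origin, then
\begin{equation}\label{momentum}
\frac d{dt}\Bigl(\int fj+2Mvf(0)\Bigr)=2Ff(0)+\int f'\Bigl(n-vj+2|u'|^2+\frac{n^2}2\Bigr)-\frac12\int f'''n .
\end{equation}
If $f$ vanishes near the origin, and $u=|u|e^{i\Theta}\neq0$ with $\Theta$ continuous near the support of $f$, then
\begin{equation}\label{phase}
\frac d{dt}\int f\Theta=\int f\Bigl(v\Theta'-n+\Re\frac{u'^2}{u^2}\Bigr)-\int f'\,\Re\frac{u'}u .
\end{equation}
\end{lemma}
\begin{proof}
Identities \eqref{mass} and \eqref{phase}, and \eqref{momentum} for $f$ vanishing near the origin, follow from \eqref{GP} by direct computation. This is justified by mollification in $x$, since $u\in C^0(\R,H^1_{loc})\cap C^1(\R,H^{-1}_{loc})$. For general $f$, apply \eqref{momentum} to $f-f(0)\chi(\cdot/R)$ and integrate in time. The flux terms containing derivatives of $\chi(\cdot/R)$ are $O(R^{-1/2})$. By \eqref{Plimit} and \eqref{newton}, $\int\chi(x/R)(j(u(t))-j(u_0))\to2Ft-2M(v(t)-v_0)$ as $R\to\infty$.
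\end{proof}

\section{Stationary solutions}\label{sec:stat}
In this section we prove Proposition \ref{prop:branch}, and we show that the polaron is a nondegenerate local minimizer of the energy at fixed total momentum. We write $U=U_\alpha$, $n_U=n(U)$ and $j_U=j(U)$. All estimates are uniform in $\alpha$, by periodicity.

For $x>0$ we have $n_U=-\sqrt2q'$, $j_U=-\mu q'$ and $q''=-\sqrt2qq'$. Moreover $U(0)=m$, and $U'(0^+)-U'(0^-)=\sqrt2(1-m^2)\cos\alpha=\gamma m$. It follows that
\begin{equation}\label{stat}
-U''+icU'+\gamma\delta U+n_UU=0,\qquad 2j_U=c\,n_U .
\end{equation}
The modulus $|U|$ is bounded from below on $\{|x|\ge1\}$. There we choose as phase of $U$ the odd function $\theta_U$ which equals $\arctan(\mu/q)-\alpha$ for $x\ge1$. Then $\theta_U(\pm\infty)=\pm\Phi/2$ and
\begin{equation}\label{Pj}
2P=\int j_U-\Phi .
\end{equation}
Set $a=\min_\alpha\beta>0$. The functions $U'$, $n_U$, $\theta_U'$ and $U-e^{i\Phi\sign(x)/2}$, with their derivatives in $\alpha$, are $O(e^{-a|x|})$.

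\subsection{The linearized operator}
Define
\[
Lh=-h''+ich'+\gamma\delta h+n_Uh+2\Re(\overline Uh)U,\qquad\ell(h)=-\langle iU',h\rangle,
\]
and the linearized density and current
\[
\nu_h=2\Re(\overline Uh),\qquad\kappa_h=\Im(\overline Uh'+\overline hU').
\]
From \eqref{stat} we get $L(iU)=0$ and $L\partial_\alpha U=-i(\partial_\alpha c)U'$. If $f$ is real and $f'\in C_0^\infty$, then $L(ifU)=-if''U-2if'U'-cf'U$. An integration by parts gives
\begin{equation}\label{LifU}
\langle L(ifU),h\rangle=\int f'\Bigl(\kappa_h-\frac c2\nu_h\Bigr),\qquad h\in H^1_{loc}.
\end{equation}
Differentiating \eqref{Pj} and $E_\gamma(U)$ with respect to $\alpha$, and using \eqref{stat}, we find
\begin{equation}\label{dP}
\partial_\alpha P=\ell(\partial_\alpha U),\qquad\partial_\alpha E=c\,\partial_\alpha P .
\end{equation}

Let $\cH$ be the space of $h\in H^1_{loc}$ such that $\|h\|_\cH=\|h'\|_2+\|\nu_h\|_2+|h(0)|$ is finite. Its elements are the functions $k+i\varphi U$ with $k\in H^1$, $\varphi$ real and $\varphi'\in L^2$. Indeed, one can take $\varphi=\Im(h/U)$ for $|x|\ge1$, and $\varphi$ affine on $[-1,1]$. Compactly supported pairs $(k,\varphi)$ are dense for the norm $\|k\|_{H^1}+\|\varphi'\|_2+|\varphi(0)|$. Hence compactly supported functions are dense in $\cH$. For $x\ge0$ we write
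\[
h_1^++ih_2^+=e^{i\alpha}h(x),\qquad h_1^-+ih_2^-=e^{i\alpha}\overline{h(-x)} .
\]
Then $\Re(\overline Uh)(\pm x)=qh_1^\pm+\mu h_2^\pm$ and $\ell(h)=-\int_0^\infty(h_2^++h_2^-)q'$.

\begin{lemma}\label{lem:factor}
The form $\langle Lh,h\rangle$ extends from compactly supported functions to a bounded form $\cL$ on $\cH$, given by
\begin{equation}\label{factor}
\begin{split}
\cL(h,h)={}&\sum_\pm\int_0^\infty\Bigl[\bigl((h_1^\pm)'+\sqrt2(qh_1^\pm+\mu h_2^\pm)\bigr)^2+((h_2^\pm)')^2-\sqrt2q'(h_2^\pm)^2\Bigr]dx\\
&+2\sqrt2\,b\,(\Re h(0))^2+\gamma|h(0)|^2 .
\end{split}
\end{equation}
Moreover, $\|h\|_\cH^2\le C\cL(h,h)$ on the subspace $\cH^0=\{h\in\cH\ |\ \int_0^\infty h_2^+q'=\int_0^\infty h_2^-q'=0\}$.
\end{lemma}
\begin{proof}
We drop the superscripts, and we set $\varrho=qh_1+\mu h_2$ and $R=h_1'+\sqrt2\varrho$. On each half-line the density of $\langle Lh,h\rangle$ is
\[
h_1'^2+h_2'^2+\sqrt2\mu(h_2h_1'-h_1h_2')-\sqrt2q'(h_1^2+h_2^2)+2\varrho^2=R^2+h_2'^2-\sqrt2q'h_2^2-\sqrt2(h_1\varrho)' .
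\]
At the origin $\varrho=m\Re h(0)$ and $h_1^++h_1^-=2\cos\alpha\,\Re h(0)$. This gives \eqref{factor}.

For a function $f$ with zero mean on $(b,\beta)$, the Cauchy-Schwarz inequality gives the classical bound
\[
\int_b^\beta f^2=\frac1{\beta-b}\iint_{r_1<r_2}\bigl(f(r_1)-f(r_2)\bigr)^2\le\frac12\int_b^\beta(r-b)(\beta-r)(\partial_rf)^2dr .
\]
Since $b\ge0$, we have $(r-b)(\beta-r)\le\frac12(\beta^2-r^2)$. With the change of variable $r=q(x)$, we obtain for $h\in\cH^0$
\[
\sqrt2\int_0^\infty q'h_2^2\le\frac12\int_0^\infty h_2'^2 .
\]
Hence $\|R\|_2+\|h_2'\|_2+|h(0)|\le C\Lambda$, where $\Lambda^2=\cL(h,h)$. From $h_1'+\sqrt2qh_1=R-\sqrt2\mu h_2$ and $q\ge0$ we get $|h_1|\le C\Lambda\langle x\rangle^{3/2}$. The right-hand side of
\[
\varrho'+\sqrt2q\varrho=q'h_1+qR+\mu h_2'
\]
is therefore $O(\Lambda)$ in $L^2$. As $q$ is bounded from below for $x\ge1$, we conclude that $\|\varrho\|_2\le C\Lambda$, and then that $\|h_1'\|_2\le C\Lambda$.
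\end{proof}
By density, $\cL(iU,h)=0$ and $\cL(\partial_\alpha U,h)=(\partial_\alpha c)\ell(h)$ for all $h\in\cH$.

\subsection{The critical mass}
\begin{proof}[Proof of Proposition \ref{prop:branch}]
The function $h=\partial_\alpha U$ satisfies $h_2^+=h_2^-$. If $\partial_\alpha P=0$, then $h\in\cH^0$ and $\cL(h,h)=0$ by \eqref{dP}, so that $h=0$. This is impossible, because $U'(0^+)=e^{-i\alpha}q'(0)$ with $q'(0)>0$. Since $P(\alpha+\pi)=P(\alpha)+\pi$, we conclude that $\partial_\alpha P>0$. Thus $\partial_\alpha\sfp>0$ on $\R$ if and only if $M<M_c$, where $1/M_c=\max(-\partial_\alpha c/\partial_\alpha P)$.

By symmetry and periodicity it is enough to consider $\alpha\in(0,\pi/2)$, where $b$ decreases to zero. Set $g=\gamma/\sqrt2$. Then $m^2=b^2+\mu^2=b/(b+g)$, and hence
\[
\beta^2=b^2+\frac g{b+g},\qquad 2\mu\,d\mu=A\,db,\qquad A:=\frac g{(b+g)^2}-2b .
\]
In particular $\partial_\alpha c<0$ if and only if $A>0$. From \eqref{NPhiP} and $d\alpha=(b\,d\mu-\mu\,db)/m^2$ we obtain
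\[
dP=(2b+g-2\beta)\,d\mu-\frac{g\mu}b\,db .
\]
Since $g\mu^2/b=(b+g)A+b(2b+g)$, this gives
\begin{equation}\label{Mc}
M_c=\frac\gamma2+\sqrt2\min\Bigl\{\beta+\frac{b(2b+g)}A\ \Big|\ b\ge0,\ A>0\Bigr\}.
\end{equation}
The quantity to be minimized is positive, and it equals $1$ at $b=0$. If $\gamma\ge2^{1/6}$, then $2g^3\ge1$. In this case, for $A>0$,
\[
(1-\beta)A\le\frac{\mu^2A}{2\beta}\le\frac{bg}{2\beta(b+g)^3}\le\frac{bg}{2g^3}\le b(2b+g),
\]
so the minimum is $1$.
\end{proof}

\subsection{Variational characterization of the polaron}
From now on we assume $M<M_c$, and we set
\[
\cQ(h)=\frac12\cL(h,h)+\frac1{2M}\ell(h)^2 .
\]

\begin{proposition}\label{prop:coercive}
For every $h\in\cH$ we have $\|h\|_\cH^2\le C\cQ(h)+C\langle h,i\vartheta U\rangle^2$.
\end{proposition}
\begin{proof}
For $iU$ we have $h_2^\pm=\pm q$. For $\partial_\alpha U$ we have $h_2^+=h_2^-$ and $\ell(\partial_\alpha U)>0$. Hence every $h\in\cH$ can be written as $h=\lambda_1iU+\lambda_2\partial_\alpha U+h^0$ with $h^0\in\cH^0$. Since $\ell(h^0)=\ell(iU)=0$,
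\[
\cQ(h)=\frac12\cL(h^0,h^0)+\frac{\lambda_2^2}{2M}\,\partial_\alpha P\,\partial_\alpha\sfp .
\]
This controls $h^0$ and $\lambda_2$, by Lemma \ref{lem:factor} and Proposition \ref{prop:branch}. Finally, pairing with $i\vartheta U$ controls $\lambda_1$.
\end{proof}

We now pass to the nonlinear functionals. Let $W\in\cE$, with $d=d(W,U)$ small, and set
\[
h=W-U,\qquad\nu=n(W)-n_U,\qquad\kappa=j(W)-j_U .
\]
The function $W$ is bounded, $|h|\le Cd\langle x\rangle^{1/2}$, and $\frac12\nu'+i\kappa=\overline Wh'+\overline hU'$. Therefore $\|\nu\|_{H^1}+\|\kappa\|_2\le Cd$, and $|W|$ is bounded from below on $\{|x|\ge1\}$. On this set we write $W=|W|e^{i\theta}$, where $\theta$ is continuous and $\theta(\pm1)$ is close to $\theta_U(\pm1)$. We define
\begin{equation}\label{lifted}
\cP(W)=\frac12\lim_{R\to\infty}\Bigl(\int_{-R}^Rj(W)\,dx-\theta(R)+\theta(-R)\Bigr).
\end{equation}
The limit exists because $j(W)-\theta'=n(W)\theta'$ is integrable on $\{|x|\ge1\}$. By \eqref{Pj}, $\cP(U)=P$.

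Let $\varphi=\theta-\theta_U$ for $|x|\ge1$, extended as an affine function on $[-1,1]$. We define $k$, $\hat h$ and a local norm $d_*$ by
\[
W=e^{i\varphi}(U+k),\qquad\hat h=k+i\varphi U,\qquad d_*^2=\int e^{-a|x|}\bigl(|k|^2+|k'|^2+\varphi^2+\varphi'^2\bigr)dx .
\]
For $|x|\ge1$ we have
\begin{equation}\label{far}
k=(|W|-|U|)e^{i\theta_U},\qquad\kappa=(1+n_U+\nu)\varphi'+\nu\theta_U' .
\end{equation}
It follows that $\|k\|_{H^1}+\|\varphi'\|_2+|\varphi(0)|+d_*\le Cd$. Moreover $\int e^{-a|x|}(|h|^2+|h'|^2)\le Cd_*^2$.

\begin{lemma}\label{lem:expansion}
If $d$ is small enough, the following assertions hold.
\begin{itemize}
\item[i)] $C^{-1}d\le\|\hat h\|_\cH\le Cd$, $\ \|\nu-\nu_{\hat h}\|_2+\|\kappa-\kappa_{\hat h}\|_2\le Cd^2$, and $d_*^2\le C\int e^{-a|x|}(|\hat h|^2+|\hat h'|^2)$;
\item[ii)] $\cP(W)-P=\ell(h)+\frac12\int\nu\kappa+O(d_*^2+d^3)=\ell(\hat h)+O(d^2)$;
\item[iii)] $E_\gamma(W)-E-c(\cP(W)-P)=\frac12\cL(\hat h,\hat h)+O(d^3)$.
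\end{itemize}
\end{lemma}
\begin{proof}
We have
\begin{gather*}
|h-\hat h|\le C(\varphi^2+|k|^2),\qquad e^{-i\varphi}h'=\hat h'+(1-e^{-i\varphi}-i\varphi)U'+i\varphi'k,\\
n(W)=n(U+k),\qquad j(W)=j(U+k)+|U+k|^2\varphi' .
\end{gather*}
These relations give the first two estimates in i). The third holds because $\varphi=\Im(\hat h/U)$ for $|x|\ge1$.

Inserting the expression of $j(W)$ in \eqref{lifted}, we get
\begin{equation}\label{Pexact}
\cP(W)-P=\ell(k)+\frac12\Im\int\overline kk'+\frac12\int n(U+k)\varphi' .
\end{equation}
Since $\frac12\int n_U\varphi'=\ell(i\varphi U)$, this equals $\ell(\hat h)+\frac12\Im\int\overline kk'+\frac12\int\nu\varphi'$. By \eqref{far}, $\Im(\overline kk')=|k|^2\theta_U'$ for $|x|\ge1$, and $\int\nu(\varphi'-\kappa)=O(d_*^2+d^3)$. Finally $\ell(h-\hat h)=O(d_*^2)$. This proves ii).

By \eqref{Pexact} and $|W'|=|U'+k'+i\varphi'(U+k)|$, the left-hand side of iii) is a continuous polynomial in $(k,\varphi')\in H^1\times L^2$, with no constant term. Its terms of degree at least three are $O(d^3)$. If $(k,\varphi)$ has compact support, then $e^{i\lambda\varphi}(U+\lambda k)=U+\lambda\hat h+O(\lambda^2)$ in $H^1$, and the polynomial is the increment of $E_\gamma-cP_U$. By \eqref{stat}, $U$ is a critical point of this functional, with Hessian $L$. Hence the linear part vanishes and the quadratic part is $\frac12\cL(\hat h,\hat h)$. By density, this holds for all $(k,\varphi)$.
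\end{proof}

\begin{corollary}\label{cor:well}
There exists $d_1>0$ with the following property. Let $U=U_{\alpha(p)}$, and assume that
\[
d=d(W,U)\le d_1,\qquad\langle W-U,i\vartheta U\rangle=0,\qquad Mv+\cP(W)=p .
\]
Then $\omega=v-c$ and $\cD=\frac M2v^2+E_\gamma(W)-\sE(p)$ satisfy
\[
|\omega|\le C(d_*+d^2),\qquad\cD=\cQ(\hat h)+O(d^3),\qquad C^{-1}d^2\le\cD\le Cd^2 .
\]
\end{corollary}
\begin{proof}
We have $M\omega=P-\cP(W)$ and $\cD=\frac M2\omega^2+E_\gamma(W)-E-c(\cP(W)-P)$. Moreover $\langle\hat h,i\vartheta U\rangle=O(d^2)$. We conclude by Lemma \ref{lem:expansion} and Proposition \ref{prop:coercive}.
\end{proof}

\section{Bloch oscillations}\label{sec:bloch}
In this section we prove Theorem \ref{thm:bloch}. The main step is an identity for the excess energy, which will be used again in Section \ref{sec:drift}.

Let $p_0=Mv_0+\cP(u_0)$, where $\cP$ is defined near $U_{\alpha(p_1)}$. By Lemma \ref{lem:expansion}, $|p_0-p_1|\le Cd_0$. We set $p=p_0+Ft$ and $U=U_{\alpha(p)}$, and we evaluate $c,N,\Phi,P$ at $p$. We abbreviate $\partial_pc,\partial_pN,\partial_p\Phi$ to $c_p,N_p,\Phi_p$.

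Let $\phi(t)$ be a continuous argument of $\int\vartheta\overline Uu(t)$, with $\phi(0)=O(d_0)$, and let $W=e^{-i\phi}u$. Then $\langle W-U,i\vartheta U\rangle=0$. The function $d(t)=d(W(t),U)$ is continuous, and $d(0)\le Cd_0$. As long as $d\le d_1$, the integral defining $\phi$ stays away from zero and $\phi$ is of class $C^1$. We work on the maximal interval $[0,t_*)$ on which $d<d_1$, decreasing $d_1$ if necessary, and we use the notation of the previous section.

The function $\phi+\theta$ is a phase of $u$ which is continuous in $(t,x)$ for $|x|\ge1$. Since $u(t,x)-u_0(x)\to0$ as $|x|\to\infty$, locally uniformly in $t$, the variation in time of this phase tends to zero at infinity. Comparing \eqref{Plimit} and \eqref{lifted}, we get $\cP(W(t))-\cP(u_0)=P_{u_0}(u(t))$. Hence \eqref{newton} reads $Mv+\cP(W)=p$, and Corollary \ref{cor:well} applies. By \eqref{work},
\begin{equation}\label{Ddot}
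\dot\cD=F\omega,\qquad X(t)=\frac{\sE(p_0+Ft)-\sE(p_0)}F+\frac{\cD(t)-\cD(0)}F .
\end{equation}
We denote by $\cR$ any quantity such that
\[
|\cR|\le C\bigl(d_*^2+d^3+F^{3/2}\bigr).
\]
In particular $Fd$ and $\sqrt Fd^2$ are of this type. We fix a smooth odd function $G$, equal to $\sign(x)$ for $|x|\ge1$.

\begin{lemma}\label{lem:core}
There exists a $C^1$ function $I_0(t)=O(d)$ such that
\begin{equation}\label{core}
\omega=-\frac{c_p}2\int\nu\kappa+\frac{N_p}2\dot\phi-\frac{\Phi_p}4\int G'\bigl(2j(u)-vn(u)\bigr)-\dot I_0+\cR .
\end{equation}
\end{lemma}
\begin{proof}
The perturbation $h=W-U$ solves
\[
i\partial_th=i\omega W'+\dot\phi W+Lh-iF\partial_pU+|h|^2W+2\Re(\overline Uh)h .
\]
Let $\zeta\in H^1$ depend smoothly on $p$, with $|\zeta|+|\zeta'|+|\partial_p\zeta|\le Ce^{-a|x|}$. Then
\begin{equation}\label{test}
\frac d{dt}\langle ih,\zeta\rangle=\omega\langle iU',\zeta\rangle+\dot\phi\langle U,\zeta\rangle+\langle L\zeta,h\rangle-F\langle i\partial_pU,\zeta\rangle+O\bigl(d_*(d_*+F+|\omega|+|\dot\phi|)\bigr).
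\end{equation}
For $\zeta=\vartheta U$ the left-hand side vanishes, and $\langle U,\zeta\rangle$ is bounded from below. This gives $|\dot\phi|\le C(d_*+d^2+F)$. Hence the error in \eqref{test} is of type $\cR$.

We now take $\zeta=\partial_pU-\frac i2\Phi_pGU$, which decays exponentially, and we set $I_0=\langle ih,\zeta\rangle$. By \eqref{dP} and an integration by parts,
\[
\langle iU',\zeta\rangle=-\partial_pP+\frac{\Phi_p}4\int G'n_U,\qquad\langle U,\zeta\rangle=\frac{N_p}2 .
\]
Next, $\langle i\partial_pU,\zeta\rangle=-\frac14\Phi_p\int G\,\partial_pn_U=0$ by parity. By \eqref{LifU},
\[
\langle L\zeta,h\rangle=c_p\ell(h)-\frac{\Phi_p}4\int G'(2\kappa-c\nu)+O(d_*^2).
\]
Lemma \ref{lem:expansion} ii) gives $\ell(h)=-M\omega-\frac12\int\nu\kappa+\cR$. We insert these expressions in \eqref{test}. We conclude by using $\partial_pP+Mc_p=1$ and
\begin{equation}\label{flux}
2j(u)-vn(u)=2\kappa-c\nu-\omega(n_U+\nu),
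\end{equation}
which follows from \eqref{stat}.
\end{proof}

The second and third terms on the right-hand side of \eqref{core} are linear in the perturbation. We express them through the sound field at distance $1/F$. In the variables $s=Ft$ and $y=Fx$, set
\[
\nu^F(s,y)=\frac{\nu(t,x)}F,\qquad\kappa^F(s,y)=\frac{\kappa(t,x)}F,\qquad D^F(s)=\frac{\cD(t)}F .
\]
By Corollary \ref{cor:well}, $\|\nu^F\|_2^2+\|\kappa^F\|_2^2\le Cd^2/F\le CD^F$. We introduce the linear functionals
\begin{align*}
A_1&=\int\sign(y)\chi\,\nu^Fdy,&B_1&=\int|\chi'|\,(2\kappa^F-c\nu^F)\,dy,\\
A_2&=\int\sign(y)\chi\,\kappa^Fdy,&B_2&=\int|\chi'|\,(\nu^F-c\kappa^F)\,dy,
\end{align*}
and
\begin{equation}\label{T}
\mathcal T^F(s)=-\frac14\bigl[\Phi_pA_1+N_pA_2\bigr]_0^s+\frac14\int_0^s\bigl(\Phi_{pp}A_1+N_{pp}A_2-\Phi_pB_1-N_pB_2\bigr)ds' .
\end{equation}

\begin{proposition}\label{prop:key}
For $t=s/F\in[0,t_*)$ we have
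\begin{equation}\label{key}
D^F(s)-D^F(0)=\mathcal T^F(s)-\frac12\int_0^sc_p\int\nu^F\kappa^Fdy\,ds'+\int_0^s\frac\cR F\,ds'+O\bigl(d(0)+d(t)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Set $S(x)=G(x)\chi(Fx)$ and $w(x)=F|\chi'(Fx)|$. Then $S'=G'-w$, $\int w=2$ and $\|w\|_2\le C\sqrt F$. On the support of $w$, the functions $U'$, $n_U$ and $j_U$ are $O(e^{-a/F})$.

Let $I_1=\int S\nu$. Then $I_1=A_1+O(d)$, and $I_1=\int Sn(u)$ by parity. By \eqref{mass} and \eqref{flux},
\begin{equation}\label{I1}
\int G'\bigl(2j(u)-vn(u)\bigr)=\dot I_1+\int w\bigl(2j(u)-vn(u)\bigr)=\dot I_1+FB_1+\cR .
\end{equation}

Let $I_2=\int w\theta$. Since $\theta_U$ is odd, $I_2=\int w\varphi=\int G'\varphi+\int S\varphi'$. By \eqref{far}, $I_2=A_2+O(d)$. We apply \eqref{phase} with $f=w$, which is smooth, and with $\Theta=\phi+\theta$. On the support of $w$,
\[
v\theta'-n(u)=c\kappa-\nu+O\bigl(|\omega\kappa|+|\nu\kappa|+e^{-a/F}\bigr).
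\]
The remaining terms of \eqref{phase} are $O(Fd^2+F^{3/2}d+e^{-a/F})$. Hence
\begin{equation}\label{I2}
2\dot\phi=-\dot I_2-FB_2+\cR .
\end{equation}
Inserting \eqref{I1} and \eqref{I2} in \eqref{core}, we obtain
\[
\omega=-\frac{c_p}2\int\nu\kappa-\frac{\Phi_p}4(\dot I_1+FB_1)-\frac{N_p}4(\dot I_2+FB_2)-\dot I_0+\cR .
\]
By \eqref{Ddot}, the left-hand side of \eqref{key} is $\int_0^t\omega$. An integration by parts in time concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bloch}]
We have $|A_i|+|B_i|\le C\sqrt{D^F}$ and $|\cR|/F\le C(1+D^F)$. Thus \eqref{key} gives
\[
D^F(s)\le C\bigl(1+D^F(0)\bigr)+C\sqrt{D^F(s)}+C\int_0^s(1+D^F)\,ds' .
\]
Since $D^F(0)\le Cd_0^2/F$, the inequalities of Young and Gr\"onwall yield
\[
d(t)^2\le C\cD(t)\le C(F+d_0^2)e^{CFt},\qquad t\in[0,t_*).
\]
If $\varepsilon_0$ is small, the right-hand side is less than $d_1^2/4$ for the times considered in the theorem. By continuity, these times are smaller than $t_*$. Then \eqref{bloch1} follows from Corollary \ref{cor:well}, and \eqref{bloch2} follows from \eqref{Ddot}.
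\end{proof}

\section{Emission of sound and drift}\label{sec:drift}
In this section we prove Theorem \ref{thm:drift}. We first identify the weak limit of the sound field, and then we use \eqref{key} to show that no energy is lost in the limit. We argue along an arbitrary sequence $F\to0$. By Theorem \ref{thm:bloch} and its proof, $d^2+\omega^2\le CF$ for $s\in[0,T]$, where the constants may now depend on $T$. Moreover $D^F(0)\to0$ and $p_0\to p_1$. In the limit, all coefficients are evaluated at $p_1+s$.

\begin{lemma}\label{lem:weak}
The pair $(\nu^F,\kappa^F)$ converges weakly in $L^2$, uniformly for $s\in[0,T]$, to a limit $(\nu^0,\kappa^0)$. The functions $r_\pm=\nu^0\pm\sqrt2\kappa^0$ are the unique solutions to
\begin{equation}\label{transport}
\partial_sr_\pm+(\pm\sqrt2-c)\,\partial_yr_\pm=-\Gamma_\pm\,\delta(y),\qquad r_\pm(0)=0 .
\end{equation}
\end{lemma}
\begin{proof}
The pair is bounded in $L^\infty((0,T),L^2)$, and it tends to zero in $L^2$ at $s=0$. Let $f\in C_0^\infty$ be constant near the origin. We apply \eqref{mass} and \eqref{momentum} to $f(Fx)$. By \eqref{Pj}, $\int j_U+2Mc=2p+\Phi$. The quadratic terms in \eqref{momentum} contribute $O(d^2)$ to the derivative in $s$, up to exponentially small errors. Hence, uniformly in $s$,
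\begin{align*}
\frac d{ds}\int f\nu^F&=\int f'(2\kappa^F-c\nu^F)-N_pf(0)+o(1),\\
\frac d{ds}\Bigl(\int f\kappa^F+2M\omega f(0)\Bigr)&=\int f'(\nu^F-c\kappa^F)-\Phi_pf(0)+o(1).
\end{align*}
Such functions $f$ are dense in $H^1$, and $\omega\to0$ uniformly. By the Ascoli-Arzel\`a theorem, every subsequence has a further subsequence which converges in the stated sense, and the limit solves \eqref{transport}. This linear transport equation has a unique solution.
\end{proof}

Since $|c|<\sqrt2$, the function $r_\pm(s)$ is supported in $\{\pm y\ge0\}$. At the point $y=\int_{s'}^s(\pm\sqrt2-c)$, with $0<s'<s$, it equals the value of $-\Gamma_\pm/(\sqrt2\mp c)$ at time $s'$, and it vanishes elsewhere. Therefore $\int r_\pm^2dy=\int_0^s\Gamma_\pm^2/(\sqrt2\mp c)\,ds'$. Define the acoustic energy
\[
\cQ_\infty(\nu,\kappa)=\int\Bigl(\frac{\nu^2}4+\frac{\kappa^2}2-\frac c2\nu\kappa\Bigr)dy=\frac18\sum_\pm\Bigl(1\mp\frac c{\sqrt2}\Bigr)\int(\nu\pm\sqrt2\kappa)^2dy .
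\]
Comparing with \eqref{Xi}, we see that $\cQ_\infty(\nu^0,\kappa^0)=\Xi(s)$, and that
\begin{equation}\label{Xidot}
\frac{d\Xi}{ds}=\frac{N_p^2+2\Phi_p^2}{4\sqrt2}-\frac{c_p}2\int\nu^0\kappa^0dy .
\end{equation}
We set
\[
\Delta^F(s)=D^F(s)-\Xi(s),\qquad Y^F(s)=\|\nu^F-\nu^0\|_2^2+\|\kappa^F-\kappa^0\|_2^2+\frac{d_*^2}F .
\]
The next two lemmas bound each of these quantities in terms of the other.

\begin{lemma}\label{lem:upper}
Uniformly for $s\in[0,T]$, we have $|\Delta^F(s)|\le C\int_0^sY^F\,ds'+o(1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:weak}, $A_i$ and $B_i$ converge uniformly to the corresponding functionals $A_i^0,B_i^0$ of the limit. We test \eqref{transport} with $\chi$. On the support of $r_\pm$ we have $\sign(y)=\pm1$ and $|\chi'|=\mp\chi'$, so that
\[
(\partial_sA_1^0+B_1^0)\pm\sqrt2\,(\partial_sA_2^0+B_2^0)=\mp\Gamma_\pm .
\]
Hence $\partial_sA_1^0+B_1^0=-\sqrt2\,\Phi_p$ and $\partial_sA_2^0+B_2^0=-N_p/\sqrt2$. By \eqref{T},
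\[
\mathcal T^F(s)\to\int_0^s\frac{N_p^2+2\Phi_p^2}{4\sqrt2}\,ds'\qquad\text{uniformly in }s .
\]
We subtract the integral of \eqref{Xidot} from \eqref{key}. We have $|\cR|/F\le CY^F+o(1)$. Moreover, by weak convergence,
\[
\int(\nu^F\kappa^F-\nu^0\kappa^0)\,dy=\int(\nu^F-\nu^0)(\kappa^F-\kappa^0)\,dy+o(1)
\]
for each $s$, with a bounded error. Dominated convergence in time gives the claim.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $s\in[0,T]$, we have $\limsup Y^F(s)\le C\limsup\Delta^F(s)$.
\end{lemma}
\begin{proof}
Let $\nu_1,\kappa_1\in C_0^\infty(\R\setminus\{0\})$ be real, and define
\[
\tilde h=f_1U+if_2U,\qquad f_1(x)=\frac F2\nu_1(Fx),\qquad f_2(x)=\int_0^{Fx}\kappa_1 .
\]
This function vanishes for $|x|$ less than a constant times $1/F$, and $\|\tilde h\|_\cH=O(\sqrt F)$, with constants depending on $\nu_1,\kappa_1$. Up to exponentially small errors, $\ell(\tilde h)=0$ and $(\nu_{\tilde h},\kappa_{\tilde h})=F(\nu_1,\kappa_1)(Fx)$.

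We have $L(f_1U)=-f_1''U-2f_1'U'+icf_1'U+2f_1|U|^2U$. For $z\in\cH$ we integrate by parts the term containing $c$, and we use \eqref{LifU} for $if_2U$. This gives
\[
\cL(\tilde h,z)=\int f_1(\nu_z-c\kappa_z)+\int f_2'\Bigl(\kappa_z-\frac c2\nu_z\Bigr)+O\bigl(F^{5/2}\|z\|_\cH\bigr).
\]
We use this formula with $z=\tilde h$ and with $z=\hat h$. By Lemma \ref{lem:expansion} i), Lemma \ref{lem:weak} and Corollary \ref{cor:well}, we obtain
\[
\frac1F\cQ(\hat h-\tilde h)=\Delta^F(s)+\cQ_\infty(\nu^0-\nu_1,\kappa^0-\kappa_1)+o(1).
\]
Since $\langle\hat h-\tilde h,i\vartheta U\rangle=O(F)$, Proposition \ref{prop:coercive} bounds $F^{-1}\|\hat h-\tilde h\|_\cH^2$ by a constant times this expression, up to $o(1)$. By Lemma \ref{lem:expansion} i) and the location of the support of $\tilde h$,
\[
\|\nu^F-\nu_1\|_2^2+\|\kappa^F-\kappa_1\|_2^2+\frac{d_*^2}F\le\frac CF\|\hat h-\tilde h\|_\cH^2+o(1).
\]
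In the last two steps $C$ does not depend on $\nu_1,\kappa_1$. We take the upper limit as $F\to0$, and then we let $(\nu_1,\kappa_1)\to(\nu^0(s),\kappa^0(s))$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
The functions $Y^F$ are uniformly bounded. By the two lemmas above and Fatou's lemma, $Y=\limsup Y^F$ satisfies $Y(s)\le C\int_0^sY$. Hence $Y=0$, and $\int_0^TY^F\to0$ by dominated convergence. Lemma \ref{lem:upper} then shows that $D^F\to\Xi$ uniformly on $[0,T]$. The conclusion follows from \eqref{Ddot}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mobility}]
The functions $c$ and $\Phi$ are odd in $p$, while $N$ is even. Thus $\Gamma_-(p)=-\Gamma_+(-p)$. For $s=k\pi$, periodicity shows that the two integrals in \eqref{Xi} both equal $4k\pi\sigma$. Hence $\Xi(k\pi)=k\pi\sigma$, while $\sE(p_0+k\pi)=\sE(p_0)$.

Finally, $\int_0^\pi\Gamma_+\,dp=-2\sqrt2\pi$ and $\int_0^\pi(\sqrt2-c)\,dp=\sqrt2\pi$. The Cauchy-Schwarz inequality gives $4\pi\sigma\ge8\pi^2/(\sqrt2\pi)$, that is, $\sigma\ge\sqrt2$.
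\end{proof}

\end{document}
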